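\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bi}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\poly}{\mathsf{poly}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\begin{document}

\title{Interpolating a Sum of Frequency-Modulated Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

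\begin{abstract}
We study the recovery of a signal $g(t)=\sum_{j=1}^k a_j(t)e^{\bi\phi_j(t)}$ whose
frequencies $\phi_j'(t)$ change with time. The frequencies may be as large as $F$ and may
cluster, touch or cross, and the samples carry adversarial $\ell_2$ noise. For polynomial
phases of degree $d$, we recover $g$ to within a constant times the noise, on all but an
$\eps$ fraction of the window, in time $(kd\log F/\eps)^{O(\log d)}$. For arbitrary
analytic phases this gives time $(k\log F/\eps)^{O(\log\log F)}$.

On the whole window the complexity turns out to be quasi-polynomial. We give an algorithm
with time $\exp(\poly\log(kd\log F))$ for any constant relative error, and show that
$k^{\Omega(\log d)}$ samples are necessary. Both facts come from new bounds on the ratio
between the maximum and the average of $|g|^2$, which is polynomial in $k$ for constant
frequencies and quasi-polynomial in general.
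\end{abstract}

\section{Introduction}

A sum of $k$ pure tones $g(t)=\sum_j v_je^{\bi f_jt}$ with $|f_j|\le F$ can be recovered
from far fewer than $F$ noisy samples. This was shown first for frequencies on a grid
(e.g., \cite{GGIMS,AGS,HIKP}), and later for well-separated real frequencies \cite{PS15}.
Chen, Kane, Price and Song \cite{CKPS} removed the separation assumption by estimating the
signal rather than its parameters, in time $\poly(k,\log F)$. Chen and Price \cite{CP19}
then identified two quantities that govern how well a cluster of frequencies can be
located. One is the growth of $g$ outside the window, and the other is the ratio
\begin{equation}\label{eq:R}
R=\frac{\sup_t|g(t)|^2}{\E_t|g(t)|^2}
\end{equation}
inside it. They proved $R=\wt O(k^3)$. The sharp order is $k^2$ \cite{Erdelyi}, and the
sharp growth rate was found by Zhang \cite{Zhang}. The sample complexity of interpolation
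was reduced to $\wt O(k^4)$ in \cite{SSWZ}, and Cai, Chen, Shao and Wang \cite{CCSW}
recently reached $\wt O(k)$ samples and time.

All of these results need the frequencies to stay fixed. In radar, sonar, speech and
astronomy they move, and the standard model is
\begin{equation}\label{eq:model}
g(t)=\sum_{j=1}^k a_j(t)\,e^{\bi\phi_j(t)},
\end{equation}
with slowly varying amplitudes $a_j$ and smooth \emph{instantaneous frequencies}
$\phi_j'$. Such a signal has a short description, but already one term can spread its
energy over the entire band. So it is not Fourier-sparse in any useful sense.

\begin{question}\label{q:main}
Suppose that we can sample $y=g+\eta$ at points of our choice in $[0,1]$, where $g$ has
the form \eqref{eq:model} with $|\phi_j'|\le F$, and $\eta$ is arbitrary noise of small
$\ell_2$ norm. Can we recover $g$ in time $F^{o(1)}$, assuming nothing about how the
curves $\phi_1',\dots,\phi_k'$ are placed relative to each other?
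\end{question}

The methods we know for \eqref{eq:model} do not give this. Synchrosqueezing \cite{DLW}
assumes that the curves are separated. Its chirplet versions \cite{LHJC,CW} allow
crossings at which the slopes are separated. These methods, and chirplet path pursuit
\cite{CCH}, read the signal at the Nyquist rate. For polynomial phases of degree $d$, the
classical approach \cite{PF,BSG} multiplies $2^{d-1}$ shifted copies of $y$ and $\bar y$
to make the phase linear. This creates $k^{2^{d-1}}$ terms, and it turns a correlation
$\eps$ into $\eps^{2^{d-1}}$.

Two obstacles are new to this setting. The first concerns the search. A constant frequency
can be found one bit at a time, but halving the uncertainty about a polynomial of degree
$d$ takes about $d$ bits, and guessing them costs $2^{\Omega(d)}$. The second concerns the
ratio \eqref{eq:R}. A sum of tones satisfies short linear recurrences, and these prevent
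it from hiding its energy in a narrow spike. The signals \eqref{eq:model} satisfy no such
recurrences, and we will see that they do have narrower spikes.

We answer Question~\ref{q:main} affirmatively. Let $\Omega=\{z\in\mathbb C:|z-1/2|\le1\}$
and $\|h\|^2=\int_0^1|h|^2$. For $k,d,F\ge2$, let $\cP(d,F)$ be the set of real
polynomials $\phi$ of degree at most $d$ with $|\phi'|\le F$ on $[0,1]$, and let
\[
\cS(k,d,F)=\Big\{\sum_{j=1}^k a_je^{\bi\phi_j}\ \Big|\ \phi_j\in\cP(d,F),\
a_j\text{ holomorphic with }|a_j|\le F\text{ on }\Omega\Big\}.
\]
Our bounds depend on $F$ only through $\log F$, so we let the same parameter bound the
frequencies, the amplitudes and the inverse precision. In particular, the terms of $g$ may
be exponentially larger than their sum. Below, $C$ denotes an absolute constant, and
running times include the number of samples.

\begin{theorem}\label{thm:most}
Given $k,d,F$ and $\eps\in(0,1/2]$, there is an algorithm with running time
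$(kd\log F/\eps)^{O(\log d)}$ and the following guarantee. For any $g\in\cS(k,d,F)$ and
any $\eta\in L^2[0,1]$, it samples $y=g+\eta$ and outputs $\wt g$ such that, with
probability at least $0.95$, there is a set $E$ of measure at most $\eps$ with
\[
\|\wt g-g\|_{L^2([0,1]\setminus E)}\le C\big(\|\eta\|+1/F\big).
\]
\end{theorem}

The output is an explicit piecewise sum of exponentials with polynomial phases. For each
fixed $d$ the time is $\poly(k,\log F,1/\eps)$. To remove the set $E$ we need to know that
$g$ cannot concentrate on it. This is our main structural result.

\begin{theorem}\label{thm:R}
Every $g\in\cS(k,d,F)$ satisfies
\[
\sup_{t\in[0,1]}|g(t)|\le(kd\log F)^{O(\log^2k\,\log d)}\cdot\big(\|g\|+1/F\big).
\]
\end{theorem}

Together the two theorems give a guarantee on the whole window, of the same form as the
one in \cite{CCSW} for pure tones.

\begin{theorem}\label{thm:whole}
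Given $k,d,F$ and $\delta\in(0,1/2]$, there is an algorithm with running time
\[
(kd\log F)^{O(\log^2k\,\log^2d)}\cdot\delta^{-O(\log d)}
\]
that, for any $g\in\cS(k,d,F)$ and $\eta\in L^2[0,1]$, samples $y=g+\eta$ and with
probability at least $0.9$ outputs $\wt g$ with
$\|\wt g-g\|\le C(\|\eta\|+1/F)+\delta\|g\|$.
\end{theorem}

By analogy with pure tones, one would hope to replace these two quasi-polynomial bounds by
$\poly(k,d,\log F)$. This is impossible, even with constant amplitudes and unlimited
computation.

\begin{theorem}\label{thm:lower}
Let $d$ be sufficiently large, $2\le k\le 2^{d^{1/3}}$ and $F=2^{d^2}$.
\begin{enumerate}
\item Some $g\in\cS(k,d,F)$ has $\sup_{[0,1]}|g|=1$ and $\|g\|\le k^{-\Omega(\log d)}$.
\item Suppose that an algorithm achieves $\|\wt g-g\|\le\|g\|/2$ with probability $1/2$
whenever $g\in\cS(k,d,F)$ and $\|\eta\|\le e^{-\sqrt d/2}\|g\|$. Then it takes
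$k^{\Omega(\log d)}$ samples.
\end{enumerate}
\end{theorem}

We do not close the gap between the exponents in Theorems~\ref{thm:whole}
and~\ref{thm:lower}. We also leave open whether the time in Theorem~\ref{thm:most}, to
which the lower bound does not apply, can be made polynomial. The constants in our
exponents are large, and we have not tried to optimize them.

\paragraph{Application to analytic phases}
Since the degree enters the exponent only through $\log d$, we can afford to let it grow
with the precision.

\begin{corollary}\label{cor:analytic}
Let $k\le F$, and let $g$ have the form \eqref{eq:model}, where all $a_j$ and $\phi_j$
are holomorphic and bounded by $F$ on $\Omega$, and the $\phi_j$ are real on the real
axis. The guarantee of Theorem~\ref{thm:most} can be achieved in time
$(k\log F/\eps)^{O(\log\log F)}$, and that of Theorem~\ref{thm:whole} in time
$\exp\big(\poly(\log k,\log\log F)\big)\cdot\delta^{-O(\log\log F)}$.
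\end{corollary}
\begin{proof}
Replace each $\phi_j$ by its Taylor polynomial at $1/2$ of degree $d=\lceil4\log_2F\rceil$.
By Cauchy's estimates this polynomial is in $\cP(d,4F)$ and is within $F2^{-d}$ of
$\phi_j$ on $[0,1]$. So $g$ changes by at most $kF^22^{-d}\le1/F$, which we treat as noise.
\end{proof}

Thus one algorithm handles, for example, power-law chirps and sinusoidal Doppler shifts,
and mixtures of them, without being told the functional form of the phases.

The main algorithmic ingredient is a procedure that estimates every instantaneous frequency
that correlates with a bounded function. We call the intervals $[m\sigma,(m+1)\sigma]$ in
$[0,1]$ \emph{cells of length $\sigma$}, where $1/\sigma$ is always a power of two.

\begin{theorem}\label{thm:freq}
Given $d,F$ and $\eps,\delta\in(0,1/2]$, there is $\sigma_0=(\eps/d)^{O(\log d)}$ such
that the following holds for every cell length $\sigma\le\sigma_0$. Given sample access to
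$y:[0,1]\to\mathbb C$ with $|y|\le1$, an algorithm with running time
$(d/\eps)^{O(\log d)}\log F\log\frac{\log F}{\delta}$ outputs a list $\cL$ of
$(d/\eps)^{O(\log d)}$ real polynomials of degree at most $12d$. For $\phi\in\cP(d,F)$,
call a cell $c$ of length $\sigma$
\begin{itemize}
\item \emph{heavy} if $\big|\E_{t\in c}\,y(t)e^{-\bi\phi(t)}\big|\ge\eps$, and
\item \emph{matched} if some $\psi\in\cL$ has $|\psi'-\phi'|\le\eps/\sigma$ on $c$.
\end{itemize}
With probability at least $1-\delta$, for every $\phi\in\cP(d,F)$, the heavy cells that
are not matched have total length at most $\eps$.
\end{theorem}

On a matched cell, $e^{\bi\psi}$ is within $\eps$ of a constant multiple of $e^{\bi\phi}$.
So Theorem~\ref{thm:freq} is a version of the Goldreich--Levin theorem \cite{GL} for phases
of any degree on an interval. Quadratic and cubic versions are known over finite vector
spaces \cite{TW,KLT,BC}. They rely on differencing and additive combinatorics, and our
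proof uses neither. Note that $\psi$ may depend on the cell. Compare Arora and Khot
\cite{AK}, who showed that listing all real polynomials that fit part of a noisy data set
can require exponentially long lists.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and three classical tools, and
Section~\ref{sec:overview} explains the proofs informally. Section~\ref{sec:window}
describes the signal on short intervals. We prove Theorem~\ref{thm:freq} in
Section~\ref{sec:freq}, Theorems~\ref{thm:most} and~\ref{thm:whole} in
Section~\ref{sec:signal}, and Theorems~\ref{thm:R} and~\ref{thm:lower} in
Section~\ref{sec:bounds}. Two routine calculations are in the appendices.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for $\log_2$. The function $y$ is fixed before the algorithm starts.
Arithmetic on real numbers, comparisons, rounding, exponentials and drawing a uniform
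random point each take unit time. For an interval $c$ with midpoint $t_c$ and length
$|c|$, we set
\[
\langle f,h\rangle_c=\E_{t\in c}f(t)\overline{h(t)},\qquad
\|f\|_c^2=\langle f,f\rangle_c,\qquad
\cD(c)=\{z\in\mathbb C:|z-t_c|\le|c|\},
\]
and $2c$ is the interval with the same midpoint and twice the length.

Our first tool is the error bound for Lagrange interpolation, for nodes that lie in several
short intervals. We check the constants in Appendix~\ref{app:lagrange}.

\begin{lemma}\label{lem:lagrange}
Let $0<a\le b\le1$. Suppose that a disc $\cD$ of radius $r$ contains $q$ real intervals of
length $ar$ at mutual distance at least $br$. Place $m$ nodes with spacing $ar/m$ in each
interval. Let $\cI f$ be the polynomial of degree less than $qm$ that agrees with $f$ at
the nodes.
\begin{enumerate}
\item If $|f|\le1$ at the nodes, then $|\cI f|\le(b/a)^{m-1}(22/b)^{qm}$ on $\cD$.
\item If $f$ is holomorphic with $|f|\le1$ on the concentric disc of radius $Hr$, where
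$H\ge2$, then $|f-\cI f|\le2(4/H)^{qm}$ on $\cD$.
\end{enumerate}
\end{lemma}

The second is van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}.

\begin{lemma}\label{lem:vdc}
If $\Phi$ is real and smooth, $\Phi'$ is monotone, and $|\Phi'|\ge\lambda$ on an interval
$c$, then $|\int_ce^{\bi\Phi}|\le3/\lambda$.
\end{lemma}

The third is an estimate of Beurling \cite[p.~96]{Beurling}, as stated in
\cite[Section 2]{RS}.

\begin{lemma}\label{lem:beurling}
Let $f$ be holomorphic in $|z|<r_0$, let $0<r_1<r_2<r_0$, and let
$M(r)=\max_{|z|=r}|f(z)|$. For $0<\mu<M(r_1)$, put
$E=\{t\in(r_1,r_2):\min_{|z|=t}|f(z)|\le\mu\}$. Then
\[
\ln\frac{M(r_2)}{\mu}\ge\frac12\exp\Big(\frac12\int_E\frac{\mathrm dt}{t}\Big)
\ln\frac{M(r_1)}{\mu}.
\]
\end{lemma}

\section{Proof Overview}\label{sec:overview}

\paragraph{The algorithm of Theorem~\ref{thm:freq}.}
Like the searches for a large Fourier coefficient in \cite{KM,AGS}, we alternately refine
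a list of approximations to $\phi'$ and prune it by a Bessel-type inequality. The new part
is how to refine without guessing $d$ numbers.

We arrange subintervals of $[0,1]$ in a tree of depth about $\log d$ and polynomial
branching $B$, and keep a short list at every node. Deeper nodes know $\phi'$ more
accurately: the error at level $i$ is about $\Delta B^{4d/2^i}$, for a common parameter
$\Delta$. An approximation on the parent of a node $I$ and approximations on six separated
children of $I$ combine, by interpolation, into one on $I$ that beats the current error at
$I$ by a factor $B/2$. At a leaf the same gain costs only six guessed numbers. So one pass
over the tree halves $\Delta$ everywhere. A pass makes $O(1)$ choices per level, each among
polynomially many options, which gives the exponent $O(\log d)$.

\paragraph{The algorithm of Theorem~\ref{thm:most}.}
On most short cells, every difference $\phi_j'-\phi_l'$ is constant up to a factor $1\pm
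\frac12$, however fast each frequency moves. On such a cell the terms of $g$ fall into
nearly orthogonal clusters, as pure tones do in \cite{CKPS,CP19}. Theorem~\ref{thm:freq}
finds the clusters that are not too small compared with the current residual. We fit them
by ridge regression, subtract, and repeat, in the manner of sparse Fourier transforms
\cite{GGIMS,HIKP}.

\paragraph{The maximum and the average.}
In \cite{CP19}, a Chebyshev polynomial gives a spike of width about $1/d^2$. We put the
Chebyshev polynomial in the phase. The factor $(1-e^{\bi Q})/2$ can equal $1$ at a point
and be tiny on a range of distances from it of ratio $\sqrt d$. Unlike a polynomial, it
remains bounded farther away. So $\log k$ such factors at consecutive scales can be
multiplied, and this gives Theorem~\ref{thm:lower}.

For Theorem~\ref{thm:R}, suppose that $g$ is large at a point and small on average. At
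every scale around that point, the terms responsible must then cancel, so their frequencies
come close in pairs. A polynomial that is small on an interval, but not nearby, grows
quickly toward larger scales. Hence each pair joins two different groups in one of $\log d$
natural clusterings of the phases. A group can double in size only $\log k$ times, which
limits the number of scales.

\section{Our Window Function}\label{sec:window}

This section describes a signal on an interval away from the crossings of its frequencies.
Fix an integer $n\ge10$.

\begin{definition}
Let $\Gamma=400n^4$ and $\chi(u)=(1-u^{2n^2})^n$. The window on an interval $c$ is
$\chi_c(t)=\chi\big(2(t-t_c)/|c|\big)$. The \emph{local frequency} of a real polynomial
$\phi$ on $c$ is $\omega_\phi=|c|\phi'(t_c)/2$. We call $c$ \emph{regular} for a set of
real polynomials if, for any two members $\phi,\psi$, the polynomial $Q=\phi'-\psi'$
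satisfies
\[
|Q(z)-Q(t_c)|\le|Q(t_c)|/2\qquad\text{for all }z\in\cD(c).
\]
\end{definition}

We have $0\le\chi_c\le1$ on $c$ and $\chi_c(t_c)=1$. Since $\chi(u)\ge1-nu^{2n^2}$, we also
have $\chi_c\ge1/2$ on all but a $1/n$ fraction of $c$, and $\chi_{2c}\ge1-e^{-n}$ on $c$.

If $2c$ is regular then so is $c$. For polynomials of degree at most $D$, factoring $Q$ and
using $(1+\frac1{4D})^D<\frac32$ shows that
\begin{equation}\label{eq:regular}
c\text{ is regular if no nonzero }Q\text{ has a root within }4D|c|\text{ of }t_c.
\end{equation}

\begin{lemma}\label{lem:window}
Let $g=\sum_{j=1}^kg_j$ with $g_j=a_je^{\bi\phi_j}$. Suppose that $c$ is regular for the
real polynomials $\phi_1,\dots,\phi_k$, and that each $a_j$ is holomorphic with
$|a_j|\le A$ on $\cD(c)$. Join $j$ and $l$ when
$|\omega_{\phi_j}-\omega_{\phi_l}|\le2\Gamma$, and call the connected components
\emph{clusters}. Write $g_U=\sum_{j\in U}g_j$ and $W=2k\Gamma$.
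\begin{enumerate}
\item If $|\omega_{\phi_j}-\omega_{\phi_l}|>2\Gamma$, then
$|\langle\chi_cg_j,\chi_cg_l\rangle_c|\le A^2e^{-n}$.
\item Suppose that $c$ is regular for $\{\phi_j,\psi\}$ and that
$|\omega_{\phi_j}-\omega_\psi|\le M$ for an integer $M\ge\Gamma$. Then $\chi_cg_j$ is
within $Ae^{-n}$, at every point of $c$, of its orthogonal projection onto the span of the
orthonormal functions
\[
e_{\psi,m}(t)=e^{\bi\psi(t)+2\pi\bi mt/|c|},\qquad m\in\mathbb Z,\ |m|\le M.
\]
\item Every cluster $U$ satisfies
$\sup_c|\chi_cg_U|\le W\big(\|\chi_cg\|_c+kAe^{-n/2}\big)$.
\end{enumerate}
\end{lemma}

The proof is a contour shift, given in Appendix~\ref{app:window}. Note that the local
frequencies in a cluster differ by at most $W$.

\section{Frequency Estimation}\label{sec:freq}

In this section we prove Theorem~\ref{thm:freq}. Set
\[
\ell=\lceil\log d\rceil,\qquad n_i=2^{\ell-i},\qquad D=6n_0\le12d,\qquad
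\alpha=\frac{\eps}{\ell+1},\qquad\beta=\frac{\alpha\eps}4.
\]
Let $N$ be the least power of two with $N\ge12D/\beta^2$. Let $B=(32N)^6$ and
$\sigma_0=B^{-\ell}/N$. For $0\le i\le\ell$, the \emph{nodes of level $i$} are the cells
of length $B^{-i}$. They form a tree under inclusion. Each node is divided into $N$ equal
intervals, its \emph{parts}. To avoid confusion, we refer to interpolation nodes as
points in this section.

Every node $I$ of level at least $1$ holds a list $\cL(I)$ of at most $N$ real polynomials
of degree less than $D$. These are estimates of $\phi'$. The algorithm runs in rounds. A
round has a parameter $\Delta$, and its tolerances are
\[
\Delta_i=\Delta B^{4n_i}\quad(0\le i\le\ell+1),\qquad\text{so that}\qquad
\Delta_{i-1}=B^{4n_i}\Delta_i,\quad\Delta_{i+1}=B^{-2n_i}\Delta_i.
\]

\paragraph{Candidates.}
The candidates at a node $I$ of level $i$ are the polynomials $f+p$, where $f$ is a
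candidate at the parent of $I$ (or $f=0$ if $i=0$), and $p$ has degree less than $6n_i$
and arises as follows.
\begin{itemize}
\item If $i<\ell$, choose six children $I_1,\dots,I_6$ of $I$ at mutual distance at least
$|I|/N$, a part $J_a$ of each $I_a$, and some $f_a\in\cL(I_a)$. Take the $n_i$ points with
spacing $|J_a|/n_i$ that start at the left end of $J_a$. Let $p=f_a-f$ at these points,
for $a=1,\dots,6$.
\item If $i=\ell$, fix six points of $I$ with spacing $|I|/6$. Choose the values of $p$
there to be any integer multiples of $\Delta_{\ell+1}$ in
$[-\Delta_{\ell-1},\Delta_{\ell-1}]$.
\end{itemize}
There are $B^{O(1)}$ choices per level, so there are $B^{O(\ell)}$ candidates in the whole
tree.

\paragraph{Scores.}
Let $f$ be a candidate at a node $I$ of level $i\ge1$, and let $\psi$ be an antiderivative
of $f$. Put $s_i=4N/\Delta_i$. The \emph{score} of $f$ is the average of
$|\langle y,e^{\bi\psi}\rangle_c|$ over the cells $c\subseteq I$ of length $s_i$. Two
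candidates at $I$ are \emph{close} if they differ by at most $\Delta_i/4$ throughout some
part of $I$. This can be tested with Sturm sequences.

\begin{algorithm}[ht]
\caption{Find the instantaneous frequencies}\label{alg:freq}
\begin{algorithmic}[1]
\State Set $\cL(I)=\{0\}$ for every node $I$ of level at least $1$.
\For{$u=\lceil\log F\rceil,\dots,1,0$}
\State Choose $\Delta$ so that $\Delta_\ell=2^u\cdot4N/\sigma$.
\State Compute the candidates at all nodes from the current lists.
\For{every node $I$ of level at least $1$}
\State Estimate each score to within $\beta$, and keep the candidates with estimate
$\ge2\beta$.
\State Replace $\cL(I)$ by a maximal set of kept candidates in which no two are close.
\State If $|\cL(I)|>N$, stop and return the empty list.
\EndFor
\EndFor
\State Return antiderivatives of all level-$\ell$ candidates of the last round.
\end{algorithmic}
\end{algorithm}

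In every round of Algorithm~\ref{alg:freq}, $1/s_i$ is a power of two and
$s_i\le\sigma\le|I|/N$. A score is estimated by sampling random cells and then random
points in each. By Hoeffding's inequality, $\poly(1/\beta)$ samples give error $\beta$ with
probability $0.9$. We take the median of $O(\log(B^\ell\log F/\delta))$ such estimates.
Then all estimates in all rounds are accurate with probability $1-\delta$, and we assume
this from now on. The rest of the argument is deterministic, so it applies to all $\phi$
at once.

Fix $\phi\in\cP(d,F)$, and let $X_{\ell+1}$ be the union of its heavy cells. For
$i=\ell,\dots,0$, obtain $X_i$ from $X_{i+1}$ by removing every node of level $i$ in which
$X_{i+1}$ has density less than $\alpha$. In total we remove measure at most
$(\ell+1)\alpha=\eps$. Call a node \emph{good} if it contains a cell of $X_0$.

The parent of a good node is good. The steps after step $i$ remove a node of level $i$
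entirely or not at all, so $X_0$ has density at least $\alpha$ in every good node.
Finally, a good node $I$ of level less than $\ell$ has six good children at mutual distance
at least $|I|/N$. Indeed, its good children have total length at least
$\alpha|I|>15|I|/N$, and each child chosen greedily excludes children of total length at
most $3|I|/N$.

Our invariant at the start of a round is:
\begin{equation}\label{eq:inv}
\begin{gathered}
\text{for every good node $I$ of level $i\ge1$, some $f\in\cL(I)$}\\
\text{satisfies $|f-\phi'|\le\Delta_i$ throughout some part of $I$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:refine}
If \eqref{eq:inv} holds, then every good node $I$ of level $i\ge0$ has a candidate $f$
with $|f-\phi'|\le2\Delta_i/B$ on $\cD(I)$.
\end{lemma}

\begin{lemma}\label{lem:prune}
A set of candidates at one node, all with score at least $\beta$ and no two of them close,
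has at most $N$ members.
\end{lemma}

We first deduce the theorem, and prove the lemmas in Section~\ref{sec:twolemmas}.

\begin{proof}[Proof of Theorem~\ref{thm:freq}]
By Lemma~\ref{lem:prune} the algorithm never stops early. In the first round
\eqref{eq:inv} holds with $f=0$, because $\Delta_i\ge F$. Suppose that it holds in some
round. Let $I$ be a good node of level $i\ge1$, let $f$ be the candidate from
Lemma~\ref{lem:refine}, and let $\psi'=f$.

Heavy cells have density at least $\alpha$ in $I$, and each is a union of cells of length
$s_i$. By the triangle inequality, the average of $|\langle y,e^{\bi\phi}\rangle_c|$ over
the cells $c\subseteq I$ of length $s_i$ is at least $\alpha\eps=4\beta$. On each of these
cells $\psi-\phi$ varies by at most $2\Delta_is_i/B=8N/B\le\beta$. So $f$ has score at
least $3\beta$ and is kept. By maximality, $f$ is close to a member of the new list,
possibly itself. On some part of $I$, that member is within
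$\Delta_i/4+2\Delta_i/B\le\Delta_i/2$ of $\phi'$. This is \eqref{eq:inv} for the next
round.

In the last round, Lemma~\ref{lem:refine} gives a candidate on each good leaf with error at
most $2\Delta_\ell/B=8N/(B\sigma)\le\eps/\sigma$. Hence every cell of $X_0$ is matched.
The bounds on the time and the list size follow from $B=(d/\eps)^{O(1)}$.
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:refine} and Lemma~\ref{lem:prune}}
\label{sec:twolemmas}

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
We use induction on $i$. Let $f$ be the candidate already found at the parent of $I$, or
$f=0$ if $i=0$, and put $e=f-\phi'$. If $i\ge1$, then $|e|\le\Delta_{i-1}$ on the disc of
the parent. That disc contains the disc of radius $B|I|/2$ concentric with $\cD(I)$.

We can choose $p$ so that $|p+e|\le\Delta_{i+1}$ at all $6n_i$ interpolation points. For
$i<\ell$, take six separated good children, with the parts and polynomials given by
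\eqref{eq:inv}. Then $p+e=f_a-\phi'$ at the points in $J_a$. For $i=\ell$, round the values
of $-e$ toward zero.

Let $\cI$ denote interpolation at these points. Since $\cI p=p$,
\[
f+p-\phi'=\cI(p+e)+(e-\cI e).
\]
We apply Lemma~\ref{lem:lagrange} on $\cD(I)$ with $q=6$, $m=n_i$, $a=1/(BN)$, $b=1/N$ and
$H=B/2$. The first term is at most
\[
B^{n_i-1}(22N)^{6n_i}\Delta_{i+1}\le B^{2n_i-1}\Delta_{i+1}=\Delta_i/B.
\]
The second term vanishes if $i=0$, because $\deg e<d<6n_0$. If $i\ge1$, it is at most
\[
2(8/B)^{6n_i}\Delta_{i-1}=2\cdot8^{6n_i}B^{-2n_i}\Delta_i\le\Delta_i/B.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prune}]
Let the node be $I$, of level $i$, and let the candidates be $\psi_1',\dots,\psi_m'$. On
each cell of length $s_i$, multiply $e^{\bi\psi_a}$ by the unimodular constant that makes
its inner product with $y$ nonnegative. This gives unimodular functions $v_a$ on $I$ with
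$\langle y,v_a\rangle_I\ge\beta$.

Fix $a\ne b$ and let $Q=\psi_a'-\psi_b'$. The set $\{t\in I:|Q(t)|\le\Delta_i/4\}$ consists
of at most $D$ intervals. None contains a part of $I$, so each is shorter than $2|I|/N$.
As $s_i\le|I|/N$, the cells that meet this set make up at most a $4D/N$ fraction of $I$.
There are at most $D$ cells on which $Q$ is not monotone, and they make up at most a $D/N$
fraction. On every other cell $c$, Lemma~\ref{lem:vdc} gives
$|\langle v_a,v_b\rangle_c|\le12/(\Delta_is_i)=3/N$. Therefore
$|\langle v_a,v_b\rangle_I|\le6D/N\le\beta^2/2$. By Cauchy--Schwarz,
\[
m^2\beta^2\le\Big\|\sum_av_a\Big\|_I^2\le m+m^2\beta^2/2,
\]
so $m\le2/\beta^2\le N$.
\end{proof}

\section{Signal Estimation}\label{sec:signal}

In this section we prove Theorems~\ref{thm:most} and~\ref{thm:whole}. Let $C_0$ be a large
constant. We use the window of Section~\ref{sec:window} with
$n=\lceil C_0kd\log F/\eps\rceil$, and we set
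\[
W=2k\Gamma,\quad\theta=n^{-8},\quad\lambda=(kF^2)^{-2},\quad
S=\lceil\log(4kF^2)\rceil\le n,\quad\tau_s=64n^3kF\cdot2^{-s}.
\]
Let $H$ be the least power of two with $H\ge2\pi W/\theta$. We divide $[0,1]$ into cells of
a length $\sigma$ to be chosen below, and write $\chi$ for the function that equals
$\chi_c$ on each cell $c$. For a finite set $\Psi$ of real polynomials and
$x\in\mathbb C^\Psi$, let $h_x=\sum_{\psi\in\Psi}x_\psi e^{\bi\psi}$, and let $|x|$ be the
Euclidean norm.

\begin{algorithm}[ht]
\caption{Recover the signal}\label{alg:signal}
\begin{algorithmic}[1]
\State Set $\Psi_0=\emptyset$ and $\wt g_0=0$.
\For{$s=0,\dots,S-1$}
\State Let $r=\chi\cdot(y-\wt g_s)$ and $r_0=r\cdot\mathbf 1_{|r|\le\tau_s/\theta}$.
\State Apply Theorem~\ref{thm:freq} to $\theta r_0/\tau_s$ with accuracy $\theta^3$,
failure probability $n^{-2}$ and cell length $\sigma/H$. Call the output $\cL_s$.
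\State Let $\Psi_{s+1}=\{\psi(t)+\pi mt/\sigma:\ \psi\in\Psi_s\cup\cL_s,\ m\in\mathbb Z,\
|m|\le4H\}$.
\For{every cell $c$ of length $\sigma$}
\State Draw fresh uniform points $t_1,\dots,t_q\in c$.
\State Find $\wh x\in\mathbb C^{\Psi_{s+1}}$ minimizing
$J_c(x)=\frac1q\sum_a\chi(t_a)^2|y(t_a)-h_x(t_a)|^2+\lambda|x|^2$.
\State Set $\wt g_{s+1}=h_{\wh x}$ on $c$.
\EndFor
\EndFor
\State Return $\wt g=\wt g_S$.
\end{algorithmic}
\end{algorithm}

The sets $\Psi_s$ in Algorithm~\ref{alg:signal} increase with $s$. Each output of
Theorem~\ref{thm:freq} contributes at most $8HS+1$ members to $\Psi_S$. So
$|\Psi_S|+k\le\Lambda$ for a number $\Lambda=n^{O(\log d)}$ that does not depend on
$\sigma$. By \eqref{eq:regular}, the cells $c$ for which $2c$ is not regular for
$\Psi_S\cup\{\phi_1,\dots,\phi_k\}$ have total length $O(\Lambda^2d^2\sigma)$. We choose
$\sigma=n^{-O(\log d)}$ small enough that this is at most $n^{-2}$ and that
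Theorem~\ref{thm:freq} applies. Finally we set $K=8\Lambda^4\Gamma^2$ and
$q=\lceil4K^2n^4\rceil$. The running time is then $n^{O(\log d)}$.

We call a quantity \emph{negligible} if it is at most $(n\Lambda F)^{O(1)}e^{-\Omega(n)}$.
We have $\Lambda\le e^{O(\log^2n)}$ and $F\le2^{n/C_0}$. So for large $C_0$, each
negligible quantity below is smaller than $\lambda$, and $\lambda<1/(2F)$.

Put $\nu=\|\eta\|+1/F$. Call a cell $c$ \emph{good at stage $s$} if
\[
\|\eta\|_c\le n\nu,\qquad\|\chi(g-\wt g_s)\|_c\le\tau_s,\qquad\lambda|x|^2\le\tau_s^2,
\]
where $x$ is the coefficient vector of $\wt g_s$ on $c$. The next two lemmas say that the
new phases can represent $g$, and that regression finds such a representation. They are
proved in Section~\ref{sec:stage}.

\begin{lemma}\label{lem:span}
Suppose that $\tau_s\ge32n^3\nu$ and that the call to Theorem~\ref{thm:freq} at stage $s$
succeeds. Consider the cells $c$ that are good at stage $s$ and for which $2c$ is regular
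for $\Psi_{s+1}\cup\{\phi_1,\dots,\phi_k\}$. Apart from cells of total length at most
$k\theta$, each of them has a vector $x^*\in\mathbb C^{\Psi_{s+1}}$ with $|x^*|\le kF$ and
\[
\|\chi(g-h_{x^*})\|_c\le b_c:=\|\eta\|_c+n^{-4}\tau_s+1/F.
\]
\end{lemma}

\begin{lemma}\label{lem:ridge}
If $c$ is regular for $\Psi_{s+1}$, then with probability at least $1-n^{-4}$ over
$t_1,\dots,t_q$, every $x\in\mathbb C^{\Psi_{s+1}}$ satisfies
$\|\chi(h_{\wh x}-h_x)\|_c^2\le2J_c(x)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:most}]
All calls to Theorem~\ref{thm:freq} succeed with probability at least $1-1/n$. Suppose
first that $\|\eta\|\le kF$. Then $\tau_0\ge32n^3\nu>\tau_S$. Let $s^*<S$ be the last stage
with $\tau_{s^*}\ge32n^3\nu$. By Markov's inequality, all cells are good at stage $0$
except for total length $n^{-2}$.

Let $s\le s^*$, and consider a cell for which Lemma~\ref{lem:span} provides $x^*$. This
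vector is determined before the points $t_a$ are drawn, so
\begin{equation}\label{eq:EJ}
\E J_c(x^*)\le(b_c+\|\eta\|_c)^2+F^{-2}\le4b_c^2.
\end{equation}
With probability at least $1-2n^{-4}$, we have both $J_c(x^*)\le4n^4b_c^2$ and the
conclusion of Lemma~\ref{lem:ridge}. In that case
\[
\|\chi(g-\wt g_{s+1})\|_c\le4n^2b_c\le8n^3\nu+4n^{-2}\tau_s\le\tau_{s+1},
\]
and $\lambda|\wh x|^2\le J_c(x^*)\le\tau_{s+1}^2$. So the cell is good at stage $s+1$.

Let $Y$ be the union of the cells $c$ for which Lemma~\ref{lem:span} provides $x^*$ at
stage $s^*$, the interval $2c$ is regular for $\Psi_S\cup\{\phi_1,\dots,\phi_k\}$, and the
conclusion of Lemma~\ref{lem:ridge} holds in the last stage. The cells lost through the
random choice of the $t_a$ have expected total length at most $2Sn^{-4}$. The other lost
cells have total length at most $2n^{-2}+Sk\theta$. So $|Y|\ge1-1/n$ with probability
$1-O(1/n)$.

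At stage $s^*$ we have $n^{-4}\tau_{s^*}\le\nu$, and hence
$\sum_c\sigma b_c^2\le4\nu^2$. Since $\Psi_{s^*+1}\subseteq\Psi_S$, the vectors $x^*$ of
that stage are available in the last regression, and \eqref{eq:EJ} holds there too. By
Markov's inequality, $\sum_c\sigma J_c(x^*)=O(\nu^2)$ with probability $0.99$.
Lemma~\ref{lem:ridge} now gives $\|\chi(g-\wt g)\|_{L^2(Y)}=O(\nu)$. We let $E$ consist of
the complement of $Y$ and the set where $\chi<1/2$. Then $|E|\le2/n\le\eps$.

If $\|\eta\|>kF$, then $|g|\le\nu$ everywhere. The same analysis of the last regression
applies with $x^*=0$ and $b_c=\|\eta\|_c+\nu+1/F$ on every cell.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whole}]
By Theorem~\ref{thm:R}, $M=\sup_{[0,1]}|g|$ satisfies $M^2\le R_0(\|g\|+1/F)^2$, where
$R_0=(kd\log F)^{O(\log^2k\log d)}$. Apply Theorem~\ref{thm:most} with
$\eps=\delta^2/(10R_0)$. Call its output $h$, and let $e$ be the error of $h$ outside $E$.

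Let $\kappa$ be the upper $3\eps$-quantile of $|h|$ on $O(1/\eps)$ random points. With
probability $0.99$, the set $\{|h|>\kappa\}$ has measure at most $4\eps$, and
$\{|h|\ge\kappa\}$ has measure at least $2\eps$. We output
$\wt g=h\cdot\mathbf 1_{|h|\le\kappa}$. Integrating $|h|^2$ over a subset of
$\{|h|\ge\kappa\}\setminus E$ of measure $\eps$ gives $\eps\kappa^2\le2e^2+2\eps M^2$.
Therefore
\[
\|\wt g-g\|^2\le e^2+4\eps M^2+\eps(\kappa+M)^2\le5e^2+10\eps M^2
\le5e^2+\delta^2(\|g\|+1/F)^2.\qedhere
\]
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:span} and Lemma~\ref{lem:ridge}}\label{sec:stage}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
Write $\tau=\tau_s$ and fix one of the cells under consideration. Call a cluster of $g$ on
$c$ \emph{reached} if $|\omega_\psi-\omega_{\phi_j}|\le H$ for some member $j$ and some
$\psi\in\Psi_s\cup\cL_s$. We first show that, apart from cells of total length $k\theta$,
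\begin{equation}\label{eq:small}
|\langle r,e_{\phi_j,m}\rangle_c|<10\theta\tau\qquad
\text{whenever $|m|\le W$ and the cluster of $j$ is not reached.}
\end{equation}

Suppose that $|\langle r,e_{\phi_j,m}\rangle_c|\ge10\theta\tau$ for some $|m|\le W$. Since
$c$ is good, $\|r\|_c\le2\tau$, and so $\E_c|r-r_0|\le\theta\|r\|_c^2/\tau\le4\theta\tau$.
On a subcell $c'$ of length $\sigma/H$, the function $e^{2\pi\bi mt/\sigma}$ varies by at
most $\theta$. Replacing it by a constant on each subcell changes the inner product with
$r_0$ by at most $2\theta\tau$. Hence the numbers
$|\langle\theta r_0/\tau,e^{\bi\phi_j}\rangle_{c'}|$, which lie in $[0,1]$, have average at
least $4\theta^2$. So at least a $2\theta^2$ fraction of the subcells are heavy for
$\phi_j$.

The heavy subcells in $[0,1]$ that are not matched have total length at most $\theta^3$.
Thus, apart from cells $c$ of total length $\theta$ for each $j$, some subcell of $c$ is
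matched. Then some $\psi\in\cL_s$ has $|\psi'-\phi_j'|\le H/\sigma$ at a point of $c$. By
regularity $|\omega_\psi-\omega_{\phi_j}|\le H$, and the cluster of $j$ is reached. This
proves \eqref{eq:small}.

Next let $G$ be the sum of $g_U$ over the clusters $U$ that are not reached, and let
$Z=\|\chi G\|_c$. For each such $U$, apply Lemma~\ref{lem:window}(2) to all its members,
with $M=W$ and with $\psi$ the phase of one fixed member. Together with \eqref{eq:small}
and Cauchy--Schwarz, this gives
$|\langle r,\chi g_U\rangle_c|\le10\theta\tau\sqrt{2W+1}\,\|\chi g_U\|_c$ up to a
negligible term. By Lemma~\ref{lem:window}(1), $\sum_U\|\chi g_U\|_c\le\sqrt kZ$ up to a
negligible term. Since $10\sqrt{k(2W+1)}\le n^4$,
\[
|\langle r,\chi G\rangle_c|\le n^{-4}\tau Z+\text{negligible}.
\]
On the other hand,
\[
\langle r,\chi G\rangle_c=Z^2+\langle\chi\eta,\chi G\rangle_c
+\langle\chi(g-G-\wt g_s),\chi G\rangle_c.
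\]
Every term of $g-G-\wt g_s$ has local frequency more than $2\Gamma$ away from that of every
term of $G$, and all amplitudes are at most $\tau_0kF^2$. So the last inner product is
negligible by Lemma~\ref{lem:window}(1). We obtain
$Z^2\le(\|\eta\|_c+n^{-4}\tau)Z+\text{negligible}$, and therefore
\[
Z\le\|\eta\|_c+n^{-4}\tau+\frac1{2F}.
\]

It remains to represent $g-G$. If the cluster of $j$ is reached, then the local frequency
of $\phi_j$ on $c$ is within $H+W\le2H$ of that of some $\psi\in\Psi_s\cup\cL_s$. On $2c$
the difference is at most $4H$. Apply Lemma~\ref{lem:window}(2) on $2c$ with $M=4H$. The
projection of $\chi_{2c}g_j$ has the form $h_x$ with $x\in\mathbb C^{\Psi_{s+1}}$ and
$|x|\le F$. Since $\chi_{2c}\ge1-e^{-n}$ on $c$, we get $|g_j-h_x|\le2Fe^{-n}$ on $c$. The
sum of these vectors is the required $x^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ridge}]
Let $P(x)=\|\chi h_x\|_c^2+\lambda|x|^2$, and let $\wh P(x)$ be the same form with the
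average over $c$ replaced by the average over $t_1,\dots,t_q$. The function $h_x$ has at
most $\Lambda$ terms, with amplitudes at most $|x|$. Summing Lemma~\ref{lem:window}(3) over
its clusters gives
\[
\sup_c|\chi h_x|^2\le4\Lambda^4\Gamma^2\big(\|\chi h_x\|_c+\Lambda e^{-n/2}|x|\big)^2
\le K\cdot P(x).
\]
So in a basis that is orthonormal for $P$, the functional $x\mapsto\chi(t)h_x(t)$ has
squared norm at most $K$ for every $t\in c$. In this basis the matrix of $\wh P-P$ has
expected squared Frobenius norm at most $K^2/q$. By Markov's inequality, $\wh P\ge P/2$
with probability at least $1-4K^2/q\ge1-n^{-4}$. Since $\wh x$ minimizes the quadratic
function $J_c$, we have $J_c(x)=J_c(\wh x)+\wh P(x-\wh x)$. Hence
$P(x-\wh x)\le2J_c(x)$.
\end{proof}

\section{Bounds on Frequency-Modulated Signals}\label{sec:bounds}

In this section we prove Theorems~\ref{thm:R} and~\ref{thm:lower}. Neither proof uses the
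algorithms.

\subsection{Proof of Theorem~\ref{thm:R}}

After a translation and possibly a reflection, it suffices to bound $|g(0)|$ when the
window contains $[0,1/2]$ and $|a_j|\le F$ on $|z|\le1/2$. We use Section~\ref{sec:window}
with $n=\lceil C_0kd\log F\rceil$, for a large constant $C_0$, and $W=2k\Gamma$. Set
\[
B=n^{300},\qquad\rho_m=B^{-m}/4,\qquad T=\lceil200\log d\log k\rceil,\qquad
L=T\lceil8\log k\rceil,
\]
\[
\tau=Wn^3\rho_L^{-1/2}\big(\|g\|+1/F\big),\qquad\tau_m=(6k^2)^m\tau.
\]
Since $k\tau_L=n^{O(L)}(\|g\|+1/F)$, it is enough to derive a contradiction from
$|g(0)|>k\tau_L$.

Let $Q_{jl}=\phi_j'-\phi_l'$ and $\|Q\|_m=\max_{|z|\le\rho_m}|Q(z)|$. Join $j$ and $l$ when
$\|Q_{jl}\|_m\le1/\rho_m$, and call the connected components \emph{$m$-classes}. Every
$(m+1)$-class is a union of $m$-classes. An $m$-class $A$ is \emph{active} if
$\max_{[0,\rho_m]}|g_A|\ge\tau_m$. By the triangle inequality, some $L$-class is active,
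and every active $(m+1)$-class contains an $m$-class $A$ with
\begin{equation}\label{eq:inherit}
\max_{[0,\rho_{m+1}]}|g_A|\ge6k\tau_m.
\end{equation}
Such a class is active. So the numbers $s_m$ of active $m$-classes satisfy
$k\ge s_0\ge\dots\ge s_L\ge1$. As $1.1^8>2$, there is $m_0\le L-T$ with
$s_{m_0}\le1.1s$, where $s=s_{m_0+T}$.

Start from each active $(m_0+T)$-class, pass repeatedly to a subclass that satisfies
\eqref{eq:inherit} until reaching an $m_0$-class, and pick one index in it. Let $V$ be the
set of these $s$ indices. For $m_0\le m<m_0+T$, the members of $V$ lie in distinct
$m$-classes, and each of these classes satisfies \eqref{eq:inherit}.

The first claim says that cancellation pairs up the frequencies at every scale.

\begin{claim}\label{clm:pairs}
For every $m_0\le m<m_0+T$ there are at least $s/4$ disjoint pairs $\{j,l\}\subseteq V$
such that $|Q_{jl}|\le1/\rho_{m+2}$ on an interval of length $\rho_{m+2}$ in $[0,2\rho_m]$.
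\end{claim}
\begin{proof}
Let $j\in V$, let $A$ be its $m$-class, and put $f=e^{-\bi\phi_j}g_A$. For $l\in A$ we have
$\|Q_{lj}\|_m\le k/\rho_m$. Since $\phi_l-\phi_j$ is real at $0$, its imaginary part is at
most $k$ in absolute value on $|z|\le\rho_m$. Hence $|f|\le kFe^k$ on this disc, while
$|f|=|g_A|$ on the real axis.

Call $j$ \emph{faint at $t$} if $|g_A(t)|\le\mu:=2k\tau_m$. Apply
Lemma~\ref{lem:beurling} with $r_1=\rho_{m+1}$ and $r_2=\rho_m$. We have $M(r_1)\ge3\mu$ by
\eqref{eq:inherit}. We also have $\ln(M(r_2)/\mu)\le n$, because $\mu\ge1/F$. So the
points of $(\rho_{m+1},\rho_m)$ at which $j$ is faint have measure at most $2\ln(2n)$ with
respect to $\mathrm dt/t$.

Draw $t\in(\rho_{m+1},\rho_m)$ with density $1/(t\ln B)$. Each $j\in V$ is faint with
probability at most $1/100$. So with probability at least $0.9$, at most $s/10$ members of
$V$ are faint. Let $c$ be the interval with midpoint $t$ and length $t/n^6$. The nonzero
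$Q_{jl}$ have at most $k^2d$ roots in total. By \eqref{eq:regular}, $c$ fails to be regular
for $\phi_1,\dots,\phi_k$ with probability $O(k^2d^2/n^6)<0.1$. Fix a $t$ for which $c$ is
regular and at most $s/10$ members of $V$ are faint.

Two indices joined at scale $m$ have local frequencies within $1$ of each other on $c$. So
every cluster $U$ on $c$ is a union of $m$-classes. By Lemma~\ref{lem:window}(3),
\[
|g_U(t)|\le W\big(|c|^{-1/2}\|g\|+kFe^{-n/2}\big)\le\tau.
\]
Hence, if $j\in V$ is not faint, its cluster contains a second $m$-class $A'$ with
$|g_{A'}(t)|\ge(2k\tau_m-\tau)/k\ge\tau_m$. This class is active. At most $s/10$ active
$m$-classes are disjoint from $V$, since $s_m\le1.1s$. So at least $0.8s$ members of $V$
share their cluster with another member of $V$. From them we can form at least
$0.8s/3\ge s/4$ disjoint pairs, each inside one cluster.

For such a pair $|Q_{jl}(t)|\le2W/|c|$, so regularity gives
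$|Q_{jl}|\le3W/|c|\le1/\rho_{m+2}$ on $c$. Also $|c|\ge\rho_{m+2}$ and
$c\subseteq[0,2\rho_m]$.
\end{proof}

The second claim says that paired frequencies are much farther apart at a slightly larger
scale. Let $m_1=m_0+T-8$, and for distinct $j,l\in V$ put
\[
u_m(j,l)=\log_B\big(\rho_{m_1}\|Q_{jl}\|_m\big).
\]
This is nonincreasing in $m$. Since $j$ and $l$ lie in different $(m_0+T)$-classes,
$u_m(j,l)>8$ for all $m\le m_0+T$.

\begin{claim}\label{clm:growth}
Let $m_0+26\le m\le m_1-2$, let $\{j,l\}$ be a pair given by Claim~\ref{clm:pairs} for $m$,
and let $v=u_{m-1}(j,l)$. Then $v\le4d$ and $u_{m-26}(j,l)\ge4v$.
\end{claim}
\begin{proof}
The polynomial $\rho_{m_1}Q_{jl}$ is bounded by $1$ on an interval of length $\rho_{m+2}$
in the disc $|z|\le\rho_{m-1}$. Apply Lemma~\ref{lem:lagrange} on this disc with $p$ nodes,
$q=1$, $a=B^{-3}$, $b=1$ and $H=B^{25}$. We get
\[
B^v\le B^{3(p-1)}22^p+2(4B^{-25})^pB^{u_{m-26}(j,l)}
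\le\tfrac12B^{4p}+\tfrac12B^{u_{m-26}(j,l)-24p}.
\]
For $p=d$ the interpolation is exact and the second term can be dropped, so $v\le4d$. For
$p=\lfloor v/4\rfloor\ge v/8$, the first term is at most $B^v/2$. Hence
$u_{m-26}(j,l)\ge v+24p\ge4v$.
\end{proof}

We now finish the proof of Theorem~\ref{thm:R}. Let $w$ range over the powers of two in
$[16,8d]$, of which there are at most $\log d$. Let $\Pi_{m,w}$ be the partition of $V$
into the connected components of the graph with edges $\{j,l\}$ such that $u_m(j,l)\le w$.
It becomes coarser as $m$ grows. Since $k\le B$, two indices in the same block have
$u_m\le w+1$. Write $\Pi_{m,w}(j)$ for the block that contains $j$, and define
\[
\Theta_m=\sum_w\sum_{j\in V}\log|\Pi_{m,w}(j)|.
\]
Each term is nondecreasing in $m$, and $0\le\Theta_m\le s\log d\log k$.

Take $m$, $\{j,l\}$ and $v$ as in Claim~\ref{clm:growth}. Since $8<v\le4d$, one of our
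values $w$ lies in $[v,2v)$. Then $j$ and $l$ are in the same block of $\Pi_{m-1,w}$. They
are in different blocks of $\Pi_{m-26,w}$, because $4v>w+1$. So for at least one of the two
indices, the block has doubled in size between these scales. The pairs are disjoint, and
therefore
\[
\Theta_m-\Theta_{m-26}\ge s/4.
\]
Sum this over $m=m_0+26i$ for $1\le i\le\lfloor(T-10)/26\rfloor$. The number of these
values exceeds $4\log d\log k$, which contradicts the upper bound on $\Theta_m$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $m=\lfloor\log k\rfloor\le d^{1/3}$, $r=d^{-1/2}$ and $p=\lfloor d/2\rfloor$. With
$T_p$ the Chebyshev polynomial, put
\[
Q(v)=\pi\,T_p\Big(\frac{1+r^2-2v^2}{1-r^2}\Big)\Big/\,T_p\Big(\frac{1+r^2}{1-r^2}\Big),
\qquad G(u)=\prod_{i=0}^{m-1}\frac{1-e^{\bi Q(u/r^i)}}2.
\]
Then $Q(0)=\pi$ and $|Q|\le\pi$ on $[-1,1]$. The denominator of $Q$ is at least
$\frac12(\frac{1+r}{1-r})^p\ge\frac12e^{\sqrt d-1}$, so $|Q(v)|\le18e^{-\sqrt d}$ for
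$r\le|v|\le1$. Each factor of $G$ has modulus at most $1$ on the real line, and factor $i$
is small for $r^{i+1}\le|u|\le r^i$. Hence
\begin{equation}\label{eq:spike}
G(0)=1,\qquad|G|\le1,\qquad|G(u)|\le9e^{-\sqrt d}\quad\text{for }r^m\le|u|\le1.
\end{equation}

For $x\in[0,1]$ let $G_x(t)=G(t-x)$. Expanding the product writes $G_x$ as a sum of
$2^m\le k$ terms with constant amplitudes $\pm2^{-m}$ and phases of degree at most $d$.
Since $|T_p(z)|\le(2|z|+1)^p$, these phases are bounded by $e^{O(d^{4/3}\log d)}$ on
$\Omega$. By Cauchy's estimate, $G_x\in\cS(k,d,F)$. By \eqref{eq:spike},
$\|G_x\|^2\le3r^m$, and $r^{-m}=d^{m/2}\ge k^{(\log d)/4}$. This proves the first part.

For the second part we also need a lower bound on $\|G_x\|$. Markov's inequality for
polynomials gives $|Q'|\le\pi d^2$ on $[-1,1]$. So $|G'(u)|\le\pi d^2r^{1-m}$ for
$|u|\le r^{m-1}$, and $|G(u)|\ge1/2$ for $|u|\le r^m/d^3$. Hence
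$\|G_x\|\ge e^{-O(d^{1/3}\log d)}$.

Choose $M=\lfloor r^{-m}/2\rfloor$ points $x$ such that the intervals
$J_x=(x-r^m,x+r^m)$ are disjoint and contained in $[0,1]$. Let
$y_x=G_x\cdot\mathbf 1_{J_x}$. For large $d$,
\[
\|y_x-G_x\|\le9e^{-\sqrt d}\le e^{-\sqrt d/2}\|G_x\|,
\]
so $y_x$ is an admissible observation of $G_x$. The functions $y_x$ are orthogonal and have
equal norms. By the triangle inequality, no function is within $\|G_x\|/2$ of $G_x$ for two
different $x$.

Consider an algorithm that takes at most $M/10$ samples, possibly adaptively. Fix its
randomness and run it on the zero function. Its samples meet at most $M/10$ of the
intervals $J_x$. For every other $x$, it behaves on $y_x$ exactly as on the zero function,
and this common output is correct for at most one $x$. So for a uniformly random $x$ it
succeeds with probability at most $1/10+1/M<1/2$. Thus more than $M/10=k^{\Omega(\log d)}$
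samples are needed.\qed

\begin{thebibliography}{CCSW26}

\bibitem[AGS03]{AGS}
A.~Akavia, S.~Goldwasser, and S.~Safra.
Proving hard-core predicates using list decoding. In \emph{FOCS}, 2003.

\bibitem[AK02]{AK}
S.~Arora and S.~Khot. Fitting algebraic curves to noisy data. In \emph{STOC}, 2002.

\bibitem[BC25]{BC}
J.~Bri\"et and D.~Castro-Silva. A near-optimal quadratic Goldreich--Levin algorithm.
arXiv:2505.13134, 2025.

\bibitem[Beu33]{Beurling}
A.~Beurling. \emph{\'Etudes sur un probl\`eme de majoration}. Thesis, Uppsala, 1933.

\bibitem[BSG98]{BSG}
S.~Barbarossa, A.~Scaglione, and G.~B. Giannakis. Product high-order ambiguity function
for multicomponent polynomial-phase signal modeling.
\emph{IEEE Trans. Signal Process.}, 46(3), 1998.

\bibitem[CCH08]{CCH}
E.~J. Cand\`es, P.~R. Charlton, and H.~Helgason. Detecting highly oscillatory signals by
chirplet path pursuit. \emph{Appl. Comput. Harmon. Anal.}, 24(1), 2008.

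\bibitem[CCSW26]{CCSW}
D.~Cai, X.~Chen, X.~Shao, and Y.~Wang. Learning Fourier-sparse signals and multiband
signals. arXiv:2609.02977, 2026.

\bibitem[CKPS16]{CKPS}
X.~Chen, D.~M. Kane, E.~Price, and Z.~Song. Fourier-sparse interpolation without a
frequency gap. In \emph{FOCS}, 2016.

\bibitem[CP19]{CP19}
X.~Chen and E.~Price. Estimating the frequency of a clustered signal. In \emph{ICALP}, 2019.

\bibitem[CW21]{CW}
Z.~Chen and H.-T. Wu. Disentangling modes with crossover instantaneous frequencies by
synchrosqueezed chirplet transforms, from theory to application. arXiv:2112.01857, 2021.

\bibitem[DLW11]{DLW}
I.~Daubechies, J.~Lu, and H.-T. Wu. Synchrosqueezed wavelet transforms: an empirical mode
decomposition-like tool. \emph{Appl. Comput. Harmon. Anal.}, 30(2), 2011.

\bibitem[Erd16]{Erdelyi}
T.~Erd\'elyi. Inequalities for exponential sums. arXiv:1602.02315, 2016.

\bibitem[GGI$^+$02]{GGIMS}
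A.~C. Gilbert, S.~Guha, P.~Indyk, S.~Muthukrishnan, and M.~Strauss. Near-optimal sparse
Fourier representations via sampling. In \emph{STOC}, 2002.

\bibitem[GL89]{GL}
O.~Goldreich and L.~A. Levin. A hard-core predicate for all one-way functions.
In \emph{STOC}, 1989.

\bibitem[HIKP12]{HIKP}
H.~Hassanieh, P.~Indyk, D.~Katabi, and E.~Price. Nearly optimal sparse Fourier transform.
In \emph{STOC}, 2012.

\bibitem[KLT22]{KLT}
D.~Kim, A.~Li, and J.~Tidor. Cubic Goldreich--Levin. arXiv:2207.13281, 2022.

\bibitem[KM93]{KM}
E.~Kushilevitz and Y.~Mansour. Learning decision trees using the Fourier spectrum.
\emph{SIAM J. Comput.}, 22(6), 1993.

\bibitem[LHJC20]{LHJC}
L.~Li, N.~Han, Q.~Jiang, and C.~K. Chui. A chirplet transform-based mode retrieval method
for multicomponent signals with crossover instantaneous frequencies.
arXiv:2010.01498, 2020.

\bibitem[PF95]{PF}
S.~Peleg and B.~Friedlander. The discrete polynomial-phase transform.
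\emph{IEEE Trans. Signal Process.}, 43(8), 1995.

\bibitem[PS15]{PS15}
E.~Price and Z.~Song. A robust sparse Fourier transform in the continuous setting.
In \emph{FOCS}, 2015.

\bibitem[RS12]{RS}
P.~J. Rippon and G.~M. Stallard. A sharp growth condition for a fast escaping spider's
web. arXiv:1208.3371, 2012.

\bibitem[SSWZ23]{SSWZ}
Z.~Song, B.~Sun, O.~Weinstein, and R.~Zhang. Quartic samples suffice for Fourier
interpolation. In \emph{FOCS}, 2023.

\bibitem[Ste93]{Stein}
E.~M. Stein. \emph{Harmonic Analysis}. Princeton University Press, 1993.

\bibitem[TW11]{TW}
M.~Tulsiani and J.~Wolf. Quadratic Goldreich--Levin theorems. In \emph{FOCS}, 2011.

\bibitem[Zha26]{Zhang}
R.~Zhang. Optimal extrapolation bounds for sparse Fourier sums. arXiv:2607.10501, 2026.

\end{thebibliography}

\appendix

\section{Properties of the Window Function}\label{app:window}

We deduce Lemma~\ref{lem:window} from one estimate on oscillatory integrals.

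\begin{claim}\label{clm:contour}
Let $a$ and $\Phi$ be holomorphic on $|z|\le2$, with $\Phi$ real on the real axis. Suppose
that $|a|\le1$ and $|\mathrm{Re}\,\Phi'|\ge\xi\ge\Gamma$ on this disc. Then for
$b\in\{1,2\}$,
\[
\Big|\frac12\int_{-1}^1\chi(u)^ba(u)e^{\bi\Phi(u)}\,\mathrm du\Big|\le
\frac{\Gamma e^{-n}}{\xi^2}.
\]
\end{claim}
\begin{proof}
The sign of $\mathrm{Re}\,\Phi'$ is constant. Assume that it is positive; otherwise use
the lower half-plane. Then $|e^{\bi\Phi(u+\bi v)}|\le e^{-\xi v}$ for $v\ge0$. Let $p=n^2$
and $v_0=1/(20p)$, so that $\Gamma=v_0^{-2}$. Replace $[-1,1]$ by the other three sides of
the rectangle of height $v_0$ above it.

On a vertical side, $z=\pm1+\bi v$ and $|1-z^{2p}|\le e^{2pv}-1\le3pv<1/e$. So
$|\chi(z)^b|\le9pve^{-n}$, and the integral over the side is at most $9pe^{-n}/\xi^2$.

On the top side, $|\chi(z)^b|\le(1+e^{0.1})^{2n}\le e^{1.5n}$. With $x=\xi v_0\ge20n^2$,
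the integral over this side is at most $2e^{1.5n-x}\le e^{-n}/x^2=\Gamma e^{-n}/\xi^2$. The
claim follows because $18p\le\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Rescale $c$ to $[-1,1]$. Then $\cD(c)$ becomes the disc $|z|\le2$, and
$\omega_\phi=\phi'(0)$.

For the first part, take $\Phi=\phi_j-\phi_l$, the amplitude
$a_j(z)\overline{a_l(\bar z)}/A^2$, and $b=2$. Regularity gives
$|\mathrm{Re}\,\Phi'|\ge\Gamma$, so Claim~\ref{clm:contour} applies with $\xi=\Gamma$.

For the second part, regularity gives $|\phi_j'-\psi'|\le1.5M$ on the disc. For $|m|>M$,
the phase $\Phi(u)=\phi_j(u)-\psi(u)-\pi mu$ therefore has
$|\mathrm{Re}\,\Phi'|\ge1.6|m|$. By Claim~\ref{clm:contour} with $b=1$,
\[
\sum_{|m|>M}|\langle\chi_cg_j,e_{\psi,m}\rangle_c|\le
Ae^{-n}\sum_{|m|>M}\frac{\Gamma}{2.56\,m^2}\le Ae^{-n}.
\]
The function $\chi_cg_je^{-\bi\psi}$ is continuous and vanishes at both ends of $c$. So it
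equals its absolutely convergent Fourier series at every point, and the second part
follows.

For the third part, the first part gives
$\sum_U\|\chi_cg_U\|_c^2\le\|\chi_cg\|_c^2+k^2A^2e^{-n}$. Apply the second part to all
members of $U$, with $M=W$ and with $\psi$ the phase of one fixed member. It shows that
$\chi_cg_U$ is within $kAe^{-n}$ of its projection onto $2W+1$ orthonormal unimodular
functions. By Cauchy--Schwarz,
\[
\sup_c|\chi_cg_U|\le\sqrt{2W+1}\,\|\chi_cg_U\|_c+kAe^{-n}
\le W\big(\|\chi_cg\|_c+kAe^{-n/2}\big).\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:lagrange}}\label{app:lagrange}

Consider a node that has $i$ nodes to its left in its own interval. The product of its
distances to the other nodes of that interval is
\[
(ar/m)^{m-1}\,i!\,(m-1-i)!\ge(ar/m)^{m-1}\frac{(m-1)!}{2^{m-1}}
\ge\Big(\frac{ar}{2e}\Big)^{m-1},
\]
where we used $(m-1)!\ge(m/e)^{m-1}$. Its distance to each of the remaining $(q-1)m$ nodes
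is at least $br$. Every point of $\cD$ is within $2r$ of every node. So each Lagrange basis
polynomial is at most $(4e/a)^{m-1}(2/b)^{(q-1)m}$ on $\cD$. There are $qm\le2^{qm}$ of
them and $8e<22$, which gives the first part.

For the second part, let $\omega$ be the monic polynomial whose roots are the nodes.
Hermite's formula, on the circle of radius $Hr$, states that
\[
f(z)-\cI f(z)=\frac1{2\pi\bi}\oint\frac{\omega(z)f(\zeta)}{\omega(\zeta)(\zeta-z)}\,
\mathrm d\zeta.
\]
For $z\in\cD$, its modulus is at most
$\frac H{H-1}\big(\frac2{H-1}\big)^{qm}\le2(4/H)^{qm}$.\qed

\end{document}
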